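\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rH}{\overline{H}}
\newcommand{\hL}{\hat{\Lambda}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Loday-Quillen-Tsygan theorems without closed range]{Loday-Quillen-Tsygan theorems for Fréchet algebras without closed range}
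\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the nuclear Fréchet algebras $A$ for which the Loday-Quillen-Tsygan theorem holds in reduced, that is, Hausdorff, homology. The reduced homology of $\gl_n(A)$ is, via the trace map, the completed exterior algebra on reduced cyclic homology in all degrees $r\le n$ and for all $n$ if and only if the boundaries of the bar complex are dense in its cycles. No closed range assumption is needed, and the range $r\le n$ is optimal. Nuclearity cannot be omitted: we construct a unital Banach algebra whose cyclic homology vanishes, although $\gl(A)$ has nonzero reduced homology in degree four. This strengthens the bornological Loday-Quillen-Tsygan theorems of Miaskiwskyi.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Lie algebra $\gl_n(A)$ of matrices over a Fréchet algebra $A$ is the basic model of a gauge algebra, over a manifold if $A=C^\infty(M)$ and over a noncommutative space in general. If the topology is ignored and $A$ is unital, the theorem of Loday, Quillen and Tsygan (LQT) identifies its homology in degrees $r\le n$ with the exterior algebra on cyclic homology \cite{LQ}, \cite{Tsy}. Hanlon \cite{Han} and Cortiñas \cite{Cor} extended this, for $2r+1\le n$, to algebras that are H-unital in the sense of Wodzicki \cite{Wod}, meaning that their bar complex is exact.

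Miaskiwskyi \cite[Theorems 4.8 and 4.10]{Mia} proved the corresponding formula for bornological homology, which for Fréchet algebras is continuous homology. That result has three hypotheses: $A$ is nuclear, $A$ is H-unital, and the differential of the cyclic complex has closed range. It holds for $2r+1\le n$, and for $r+1\le n$ if $A$ is unital. The closed range condition takes work to verify even for function algebras, and it fails for natural examples, such as the smooth noncommutative tori with Liouville parameter \cite{Con}.

Here we settle the role of each hypothesis. A completed exterior algebra is Hausdorff, so in general the formula must concern the reduced homology $\rH$, the quotient of the cycles by the closure of the boundaries. For a nuclear Fréchet algebra $A$ we prove that the trace map induces isomorphisms
\[
\rH_r(\gl_n(A))\cong\big(\hL^\bullet\rH^\lambda_{\bullet-1}(A)\big)_r\qquad\text{for all } r\le n
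\]
\emph{if and only if} the reduced bar homology of $A$ vanishes. Thus the closed range condition disappears, H-unitality is replaced by a strictly weaker condition that is also necessary, and the range becomes the optimal one. Under the hypotheses of \cite{Mia} the homology in degrees $r<n$ is Hausdorff, so both theorems cited above are recovered. In contrast, the formula is false without nuclearity, even for a unital Banach algebra whose cyclic complex is exact.

One ingredient is a Künneth formula for reduced homology. For nuclear complexes with closed range the formula is classical, see \cite{GLW}, and for non-Hausdorff sheaf cohomology compare \cite{Cas}. We deduce what we need from the known case of Hilbert complexes, for which see \cite{Kop}. The main difficulty is the range $r\le n$ in the absence of a unit. Reduced homology has no long exact sequences, and the chain isomorphisms of Hanlon and Cortiñas stop near degree $n/2$. We show that every continuous \emph{cocycle} of degree at most $n$ nevertheless comes from their comparison map, up to a coboundary. The proof combines the spectral theorem with a vanishing theorem for Koszul complexes, which builds on the resolutions of Sam, Snowden and Weyman \cite{SSW}.

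Section~\ref{sec:tensor} contains the functional analysis. In Section~\ref{sec:lqt} we deduce the main result, Theorem~\ref{thm:main}, from the statement about cocycles and give examples. Section~\ref{sec:banach} constructs the Banach algebra, and Section~\ref{sec:comments} lists what remains open. The statement about cocycles is proved in Section~\ref{sec:proof}, and its finite-dimensional input in Appendix~\ref{app}.

\section{Reduced homology and topological tensor products}\label{sec:tensor}

\subsection{Preliminaries and definitions}
All vector spaces are complex, and $[p]=\{1,\dots,p\}$. We write $\ho$ for the completed projective tensor product. On Fréchet spaces it agrees with the bornological one \cite[Section 2]{Mia}. For nuclear spaces we refer to \cite{Tre}, \cite{MV}.

\begin{definition}
A \emph{Fréchet complex} is a chain complex $W$ of Fréchet spaces in degrees $\ge0$ with continuous differential. We denote its cycles by $Z(W)$ and its continuous dual by $W^*$. Its \emph{reduced homology} is the graded Fréchet space $\rH(W):=Z(W)/\overline{dW}$.
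\end{definition}

Cochains are always continuous. By the Hahn-Banach theorem, a cycle is zero in $\rH(W)$ if and only if every cocycle vanishes on it. If $W_0=0$, we let $\hL W=\bigoplus_{p\geq 0}\hL^pW$, where $\hL^pW$ is the direct summand of $\Sigma_p$-invariants in $W^{\ho p}$ for the Koszul sign rule.

Let $W$ be a nuclear Fréchet complex. Any choice of continuous seminorms on the $W_k$ is dominated by continuous Hilbert seminorms for which $d$ is bounded, as one sees by induction on $k$. The functionals bounded by such seminorms form a complex of Hilbert spaces with bounded differentials. We call it a \emph{Hilbert subcomplex} of $W^*$. For nuclear Fréchet complexes $W_1,\dots,W_p$ we abbreviate
\[
W_1^*\otimes\dots\otimes W_p^*:=(W_1\ho\dots\ho W_p)^*.
\]

\begin{lemma}\label{lem:hilbert}
This complex is the directed union of the Hilbert tensor products $\cH_1\otimes_2\dots\otimes_2\cH_p$ of Hilbert subcomplexes $\cH_i\subset W_i^*$.
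\end{lemma}
\begin{proof}
A continuous multilinear form is bounded for suitable Hilbert seminorms. By nuclearity we can enlarge these so that the linking maps are Hilbert-Schmidt. The form is Hilbert-Schmidt for the enlarged seminorms.
\end{proof}

\subsection{A Künneth formula}
\begin{proposition}\label{prop:kunneth}
For nuclear Fréchet complexes $U$ and $W$, the natural map
$\rH(U)\ho\rH(W)\to\rH(U\ho W)$
is a topological isomorphism. In particular, $\rH(\hL W)\cong\hL\rH(W)$ if $W_0=0$.
\end{proposition}
\begin{proof}
Compose with the continuous map $\rH(U\ho W)\to(U/\overline{dU})\ho(W/\overline{dW})$. The composite is a tensor product of topological embeddings of nuclear spaces, hence an embedding. So our map is an embedding with closed image. By Hahn-Banach it remains to show that a cocycle $\phi$ vanishing on $Z(U)\otimes Z(W)$ vanishes on all cycles.

By Lemma~\ref{lem:hilbert}, $\phi$ lies in some $\cH\otimes_2\cH'$. Write $\Box=dd^*+d^*d$ for the Laplacians. The Laplacian of the tensor product is $\Box\otimes1+1\otimes\Box$, and its kernel is $\ker\Box\otimes_2\ker\Box$. Norm limits of coboundaries vanish on cycles, so we may assume that $\phi$ lies in this kernel.

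Split $\ker\Box\subset\cH$ orthogonally as $\cH_0\oplus\cH_1$, where $\cH_0$ consists of the elements vanishing on $Z(U)$, and do the same in $\cH'$. If $z$ is a cycle of $U\ho W$ and $g$ a cocycle of $W$, then $(1\otimes g)z\in Z(U)$. Hence $\cH_0\otimes_2\ker\Box$ vanishes on all cycles, and by symmetry so does $\ker\Box\otimes_2\cH_0'$. We may thus assume $\phi\in\cH_1\otimes_2\cH_1'$. The evaluations at $Z(U)$ and $Z(W)$ separate the points of $\cH_1$ and $\cH_1'$, so they are dense in the duals of these Hilbert spaces. Therefore $\phi=0$.

The last assertion follows by iterating and taking $\Sigma_p$-invariants.
\end{proof}

\subsection{Truncated tensor products}
The next lemma concerns unreduced cohomology and is needed in Section~\ref{sec:proof}. Let $Y=W_1^*\otimes\dots\otimes W_p^*$ as above. For $S\subset[p]$, let $Y_S$ be the quotient complex in which the factors $W_i^*$ with $i\notin S$ are replaced by their degree zero parts. For $T\subset[p]$ and $j\ge0$, alternating sums of the projections define a complex
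\begin{equation}\label{eq:CT}
\cC_T:\quad 0\to H^j(Y_T)\to\bigoplus_{S\subset T,\ |S|=|T|-1}H^j(Y_S)\to\dots\to H^j(Y_\emptyset)\to0 .
\end{equation}

\begin{lemma}\label{lem:trunc}
The complex $\cC_T$ is exact at all terms with $|S|>j$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hilbert} and exactness of direct limits, we may replace $Y$ by a Hilbert tensor product. Let $T=[k]$. The differential of $Y_T$ is $d_1+\dots+d_k$, where $d_a$ anticommutes with $d_b$ and $d_b^*$ for $a\ne b$. We view $Y_S$ as the sum of the components whose multidegree has support in $S$, with differential $\sum_{a\in S}d_a$.

The Laplacians $\Box_a=d_ad_a^*+d_a^*d_a$ preserve multidegrees and commute with all $d_b$ and $d_b^*$. Split $Y_T$ into finitely many joint spectral subspaces. On each of them we may assume, after renumbering, that
\[
\Box_1\ge\dots\ge\Box_k,\qquad \Box_1,\dots,\Box_l\text{ are injective},\qquad d_{l+1}=\dots=d_k=0.
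\]
Then $\cC_T$ has a filtration with one piece formed by the $S\subset\{l+1,\dots,k\}$ and, for each $a\le l$, one piece formed by the $S$ with $\min S=a$. It suffices to treat each piece.

In the first piece, $H^j(Y_S)=Y_S^j$ is a sum over multidegrees. A multidegree with support $D$ contributes the same space for all $D\subset S\subset\{l+1,\dots,k\}$, and the maps between these are identities. Such a cube is acyclic unless it has the single vertex $S=D$. In that case $|S|\le j$.

For $\min S=a\le l$, put $\delta=\sum_{b\in S\setminus\{a\}}d_b$. For $b>a$ we have
\[
\|d_a^*d_bx\|\le\|\Box_a^{1/2}\Box_b^{1/2}x\|\le\|\Box_ax\|.
\]
As $\Box_a$ has dense range, there is a unique bounded operator $\eta$ on $Y_S$ with $\eta\Box_a=d_a^*\delta$. On that range one checks $\eta^2=0$, $\eta\delta=0$ and $d_a\eta-\eta d_a=\delta$. Hence
\[
1+\eta:(Y_S,d_a+\delta)\to(Y_S,d_a)
\]
is an isomorphism of complexes. It commutes with the projections within our piece. Now $H^j(Y_S,d_a)$ is again a sum over multidegrees. Only those whose support $D$ contains $a$ contribute, because $d_a$ is injective on the others. We obtain cubes indexed by $D\subset S\subset\{a,\dots,k\}$ with $|D|\le j$, and conclude as before.
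\end{proof}

\section{Loday-Quillen-Tsygan theorems for nuclear Fréchet algebras}\label{sec:lqt}

\subsection{Preliminaries and definitions}
Let $A$ be a Fréchet space with a continuous associative product, not necessarily unital. Its \emph{bar complex} $B$ has $B_k=A^{\ho k}$ for $k\ge1$ and
\[
b'(a_1\otimes\dots\otimes a_k)=\sum_{i=1}^{k-1}(-1)^{i-1}a_1\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_k .
\]
The invariants of the signed cyclic permutation $\tau$ form a subcomplex $B^\lambda\subset B$. The norm operator identifies the shifted Connes complex $C^\lambda_{\bullet-1}(A)$ with $B^\lambda$ \cite[Section 2.1]{Lod}. Thus $\rH_k(B^\lambda)=\rH^\lambda_{k-1}(A)$ is reduced cyclic homology.

We give $\gl_n(A)=\gl_n\otimes A$ the commutator bracket and write $C(\gl_n(A))$ for its completed Chevalley-Eilenberg complex. As in \cite{Mia}, the complex of $\gl(A)=\gl_\infty(A)$ is the locally convex direct limit of these. The formula
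\[
\omega(g_1a_1\wedge\dots\wedge g_ka_k)=\sum_{\pi\in\Sigma_k}\operatorname{sgn}(\pi)\,g_{\pi(1)}\cdots g_{\pi(k)}\otimes a_{\pi(1)}\otimes\dots\otimes a_{\pi(k)}
\]
defines a chain map $\omega:C(\gl_n(A))\to\gl_n\otimes B$, and $\tr\omega$ takes values in $B^\lambda$. With the iterated shuffle coproducts $\Delta^{(p)}$ we obtain a $\GL_n$-equivariant chain map
\[
\Phi=\sum_{p\ge0}(\omega,\tr\omega)^{\otimes p}\circ\Delta^{(p)}:\ C(\gl_n(A))\to\hL\big((\gl_n\otimes B)\oplus B^\lambda\big).
\]
This is a form of the comparison map of \cite{Han} and \cite[Theorem 3.1]{Cor}.

\begin{definition}
The \emph{trace map} $\theta_n:C(\gl_n(A))\to\hL B^\lambda$ is the component of $\Phi$ in $\hL B^\lambda$. These maps are compatible as $n$ grows and define $\theta_\infty$.
\end{definition}

Split $C(\gl_n(A))=C^{\mathrm{inv}}\oplus C^\perp$ into the $\GL_n$-invariants and the remaining isotypic components. In degree $k$, the map $\theta_n$ is induced by the map $\gl_n^{\otimes k}\to\CC[\Sigma_k]$ given by products of traces. By invariant theory the latter is bijective on invariants if $k\le n$. Hence, for every Fréchet algebra,
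\begin{equation}\label{eq:inv}
\theta_n(C^\perp)=0,\qquad \theta_n:C^{\mathrm{inv}}_k\xrightarrow{\ \cong\ }(\hL B^\lambda)_k\quad\text{for }k\le n,
\end{equation}
see \cite[Sections 9.2 and 10.2]{Lod} and \cite[Section 4.1]{Mia}.

\subsection{The general theorem}
For nuclear $A$, Proposition~\ref{prop:kunneth} identifies $\rH(\hL B^\lambda)$ with $\hL^\bullet\rH^\lambda_{\bullet-1}(A)$.

\begin{theorem}\label{thm:main}
For a nuclear Fréchet algebra $A$, the following are equivalent.
\begin{itemize}
\item[i)] The reduced bar homology $\rH(B)$ vanishes.
\item[ii)] For all $n\ge1$ and $r\le n$, the trace map induces a topological isomorphism
\[
\rH_r(\gl_n(A))\cong\big(\hL^\bullet\rH^\lambda_{\bullet-1}(A)\big)_r .
\]
\item[iii)] The trace map induces, in every degree, a topological isomorphism
\[
\rH_\bullet(\gl(A))\cong\hL^\bullet\rH^\lambda_{\bullet-1}(A).
\]
\end{itemize}
In particular, ii) and iii) hold for every unital or H-unital nuclear Fréchet algebra.
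\end{theorem}

The essential step is the following statement, whose proof we postpone to Section~\ref{sec:proof}.

\begin{theorem}\label{thm:lift}
Let $A$ be a nuclear Fréchet algebra in which the products span a dense subspace. Then every cocycle of degree $r\le n$ on $C(\gl_n(A))$ is cohomologous to $\psi\circ\Phi$ for a cocycle $\psi$ on $\hL((\gl_n\otimes B)\oplus B^\lambda)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
i) $\Rightarrow$ ii). By \eqref{eq:inv}, every $r$-cycle of $\hL B^\lambda$ lifts to a cycle, which gives surjectivity. Now let $z$ be an $r$-cycle such that $\theta_nz$ is zero in reduced homology. The other components of $\Phi z$ lie in direct summands of tensor products having a factor $B$. By Proposition~\ref{prop:kunneth} these have no reduced homology, so $\Phi z$ is a limit of boundaries. Since $\rH_1(B)=0$, Theorem~\ref{thm:lift} applies and shows that every cocycle vanishes on $z$. This proves injectivity. The inverse is continuous by the open mapping theorem.

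ii) $\Rightarrow$ iii). For all large $n$ the composite
\[
\rH_r(\gl_n(A))\to\rH_r(\gl(A))\to\rH_r(\hL B^\lambda)
\]
is a topological isomorphism, and every class in the middle comes from some $n$. So the second map is bijective with continuous inverse.

iii) $\Rightarrow$ i). Let $c\in B_r$ be a cycle. For $k\le r$, let $\sigma(a_1\otimes\dots\otimes a_k)$ be the average of
\[
e_{1i_1}a_1\wedge e_{i_1i_2}a_2\wedge\dots\wedge e_{i_{k-1}2}a_k
\]
over all distinct $i_1,\dots,i_{k-1}\in\{3,\dots,r+1\}$. Only consecutive factors have a nonzero bracket, so $d\sigma=\sigma b'$. The cycle $\sigma c$ has nonzero weight under the diagonal torus, hence $\theta_\infty\sigma c=0$. By iii), $\sigma c$ lies in the closure of the boundaries. The $(1,2)$-entry of $\omega$ is a continuous chain map $C(\gl(A))\to B$ sending $\sigma c$ to $c$. Thus $c$ is zero in $\rH(B)$.
\end{proof}

The next corollary shows that Theorem~\ref{thm:main} contains \cite[Theorems 4.8 and 4.10]{Mia}. It also shows that reduced homology is unavoidable once the closed range condition is dropped.

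\begin{corollary}\label{cor:unreduced}
Let $A$ be a nuclear Fréchet algebra with exact bar complex. Then $\theta_n$ induces topological isomorphisms $H_r(\gl_n(A))\cong H_r(\hL B^\lambda)$ of unreduced homology for $r<n\le\infty$. These spaces are all Hausdorff if and only if the cyclic differential has closed range.
\end{corollary}
\begin{proof}
Since $\ho$ is exact on nuclear Fréchet spaces, tensor products with a factor $B$ are exact, and so are their duals. For finite $n$, Theorem~\ref{thm:lift} therefore shows that $(C^\perp)^*$ is exact in degrees $\le n$. By the closed range theorem \cite[Theorem 26.3]{MV}, $C^\perp$ is exact in degrees $<n$. Now \eqref{eq:inv} gives the isomorphism, and the case $n=\infty$ follows as above.

If $B^\lambda$ has closed boundaries, then so has $\hL B^\lambda$ by the Künneth theorem for nuclear Fréchet complexes with closed range \cite[Corollary 5.3]{GLW}. The converse holds because $B^\lambda$ is a direct summand of $\hL B^\lambda$.
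\end{proof}

\begin{proposition}
For every $n\geq 1$ there is a finite-dimensional unital algebra for which $\theta_n$ is not surjective on homology in degree $n+1$.
\end{proposition}
\begin{proof}
This is the classical obstruction of \cite{LQ}. Let $A=\CC[x_0,\dots,x_n]/(x_0,\dots,x_n)^2$. The part of $H_{n+1}(\gl_m(A))$ that is multilinear in the $x_i$ is $H_0(\gl_m,\gl_m^{\otimes(n+1)})$. Its dimension is $(n+1)!-1$ for $m=n$ and $(n+1)!$ for $m=n+1$. The trace map preserves multidegrees, and $\theta_{n+1}$ induces an isomorphism in degree $n+1$.
\end{proof}

\subsection{Applications}
\begin{example}
Suppose that $A$ has a sequence $(e_i)$ with $e_ia\to a$ for all $a\in A$. The left multiplications by the $e_i$ are equicontinuous by Banach-Steinhaus. So every bar cycle satisfies $z=\lim e_iz=\lim b'(e_i\otimes z)$, and $\rH(B)=0$.

This applies to the holomorphic functions on the disc of radius $2$, multiplied coefficient by coefficient. That algebra is not H-unital, since the image of $A\ho A\to A$ consists of functions extending to the disc of radius $4$.
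\end{example}

\begin{example}
Let $A_\vartheta$ be the smooth noncommutative $2$-torus with irrational $\vartheta$. If $\vartheta$ is a Liouville number, its cyclic homology is not Hausdorff \cite{Con}, so \cite{Mia} does not apply. Decompose $C^\lambda(A_\vartheta)$ under the action of the ordinary $2$-torus. By Fejér summation, every cycle is a limit of finite sums of homogeneous cycles. On a nonzero weight space some inner automorphism acts by a scalar $\neq1$, so this weight space is acyclic. In weight zero, Connes' computation \cite{Con} gives Hochschild homology of dimensions $1,2,1$, on which the Connes operator vanishes. Hence $\rH^\lambda_k(A_\vartheta)$ has dimension $1,2,2,2,\dots$ for $k=0,1,2,3,\dots$. By Theorem~\ref{thm:main}, for \emph{every} irrational $\vartheta$,
\[
\sum_{r\le n}\dim\rH_r(\gl_n(A_\vartheta))\,t^r\equiv(1+t)\prod_{k\ge1}\frac{(1+t^{2k+1})^2}{(1-t^{2k})^2}\pmod{t^{n+1}}.
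\]
\end{example}

\section{A counterexample among Banach algebras}\label{sec:banach}

\begin{theorem}\label{thm:banach}
There is a unital Banach algebra $A$ whose Connes complex is exact, but for which $\rH_4(\gl_n(A))\ne0$ for all $4\le n\le\infty$.
\end{theorem}

This algebra satisfies every hypothesis of \cite[Theorem 4.8]{Mia} except nuclearity. It has the same cyclic homology as the zero algebra. So for Banach algebras, cyclic homology does not determine the Lie algebra homology by any formula.

\subsection{A bimodule over the Cuntz algebra}
Let $D=\mathcal{O}_2$ be the $C^*$-algebra generated by two isometries with $s_1s_1^*+s_2s_2^*=1$. It is amenable as a Banach algebra \cite{Ros} and has no nonzero bounded trace.

\begin{lemma}\label{lem:L}
There is a unital Banach $D$-bimodule $L$ such that $L/\overline{[D,L]}$ is one-dimensional and the Hausdorff balanced tensor product $L\ho_DL$ is zero.
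\end{lemma}
\begin{proof}
For words $u,v$ in $\{1,2\}$, the standard KMS state of $D$ is given by $\varphi(s_us_v^*)=\delta_{uv}2^{-|u|}$. In the bimodule $D^*$, with $(afb)(x)=f(bxa)$, it satisfies $\varphi s_i=\frac12s_i\varphi$ and $\varphi s_i^*=2s_i^*\varphi$. Thus $L:=\overline{D\varphi}=\overline{\varphi D}$ is a bimodule.

Modulo $[D,L]$, the element $s_us_v^*\varphi$ is zero if $|u|\ne|v|$. If $|u|=|v|$, it is congruent to $s_v^*\varphi s_u=2^{-|u|}\delta_{uv}\varphi$. Evaluation at $1$ kills $[D,L]$ but not $\varphi$. So the class of $\varphi$ is a basis of $L/\overline{[D,L]}$.

The projections $p_u=s_us_u^*$ commute with $\varphi$, so $p_u\varphi$ is positive of norm $2^{-|u|}$. In $L\ho_DL$, the element
\[
\varphi\otimes\varphi=\sum_{|u|=k}\varphi p_u\otimes p_u\varphi
\]
therefore has norm at most $2^{-k}$ for every $k$. It is zero, and it generates a dense subbimodule.
\end{proof}

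\subsection{Construction of the algebra}
\begin{proposition}\label{prop:realize}
Let $W=(0\to W_2\to W_1\to W_0\to0)$ be an exact complex of Banach spaces. There is a unital Banach algebra $A$ such that $C^\lambda(A)$ is exact and contains $W$ as a topological direct summand.
\end{proposition}
\begin{proof}
Let $Q$ be the algebra with a basis of orthogonal idempotents $e_0,e_1,e_2$ and elements $x_1=e_0x_1e_1$, $x_2=e_1x_2e_2$, with $x_1x_2=0$. We make $W$ a $Q$-bimodule. On the left, $e_i$ projects onto $W_i$ and $x_i$ is the differential $W_i\to W_{i-1}$. On the right, $e_0$ acts as $1$ and the other basis elements act as $0$. Let
\[
A=(D\otimes Q)\oplus(L\ho W)
\]
be the square-zero extension. Then $A=A_0\oplus\fr$, where $A_0=\bigoplus_iDe_i$ is an amenable subalgebra and $\fr=Dx_1\oplus Dx_2\oplus(L\ho W)$ is an ideal.

For $k\ge1$, let $\fr_k$ be the Hausdorff quotient of $\fr^{\ho k}$ obtained by balancing over $A_0$ at all $k$ cyclic positions. Because of the idempotents, only cyclic words made of the blocks $w_0$, $x_1w_1$ and $x_1x_2w_2$, with $w_i\in L\ho W_i$, survive. By Lemma~\ref{lem:L}, words with several blocks vanish, and a word of length $k$ with one block contributes $W_{k-1}$. So $\fr_k$ consists of $k$ copies of $W_{k-1}$, permuted by $\tau$. With the Hochschild differential $b$ this gives
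\begin{equation}\label{eq:W}
(\fr_{\bullet+1}/(1-\tau),b)\cong W .
\end{equation}

Projecting all factors to $\fr$ defines a chain map $C^\lambda(A)\to\fr_{\bullet+1}/(1-\tau)$. Indeed, if exactly one factor lies in $A_0$, the two faces absorbing it cancel. If several do, every face retains such a factor. The chain map
\[
w_0\mapsto[\varphi w_0],\qquad w_1\mapsto[x_1\otimes\varphi w_1],\qquad w_2\mapsto-[x_1\otimes x_2\otimes\varphi w_2]
\]
from $W$ to $C^\lambda(A)$ is a section. Hence $W$ is a direct summand.

For exactness we use the following theorem \cite[Theorem 4.1]{JKR}, see also \cite{Lyk}: a bounded Hochschild cocycle with values in a dual bimodule is cohomologous to one that vanishes as soon as an argument lies in a given closed amenable subalgebra. We apply it to $A_0$ and $A^*$. The cocycle identity makes such a normalized cocycle $A_0$-balanced at every position. It is therefore a cocycle on the quotient of the Hochschild complex with terms $\fr_{k+1}\oplus\fr_k$. The two summands record whether the zeroth factor lies in $\fr$ or in $A_0$, and $\fr_0=A_0/\overline{[A_0,A_0]}=0$.

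This quotient is the mapping cone of $1-\tau:(\fr_{\bullet+1},b')\to(\fr_{\bullet+1},b)$. The kernel and cokernel of $1-\tau$ are isomorphic via the norm operator, and they are exact by \eqref{eq:W}. So the cone and its dual are exact, and $H^\bullet(A,A^*)=0$. A Banach complex with exact dual is exact, so the Hochschild complex is exact. As $A$ is unital, all columns of the cyclic double complex are now exact. Hence $C^\lambda(A)$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
Let $E$ be a Banach space without the approximation property \cite{Enf}. By Grothendieck's criterion \cite[Chapter 4]{Rya}, some $z\in E^*\ho E$ has trace $1$ and defines the zero operator. Let $\Gamma$ be the unit ball of $E^*$, with the canonical surjection $q:\ell^1(\Gamma)\to E^*$ and embedding $j:E\to\ell^\infty(\Gamma)$. Consider the exact complexes
\[
U=\big(\ker q\to\ell^1(\Gamma)\to E^*\big),\qquad U'=\big(E\to\ell^\infty(\Gamma)\to\ell^\infty(\Gamma)/E\big)
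\]
in degrees $2,1,0$. The tensor $(1\otimes j)z$ defines the zero operator. It vanishes because $\ell^\infty(\Gamma)$ has the approximation property. So $z\in U_0\ho U_2'$ is a $2$-cycle of $U\ho U'$. The natural pairings $U_i\times U'_{2-i}\to\CC$ satisfy $\langle dx,y\rangle=\langle x,dy\rangle$. With suitable signs they form a $2$-cocycle, whose value on $z$ is $\pm1$. Thus $\rH_2(U\ho U')\ne0$.

Apply Proposition~\ref{prop:realize} to $W=U\oplus U'$. Then $U\ho U'$, shifted by two, is a direct summand of $\hL^2B^\lambda$. Hence $\rH_4(\hL B^\lambda)\ne0$. By \eqref{eq:inv}, $\rH_4(\gl_n(A))$ maps onto this space for $4\le n\le\infty$.
\end{proof}

\section{Comments and further outlook}\label{sec:comments}

When cyclic homology is not Hausdorff, the homology of $\gl_n(A)$ has a non-Hausdorff part that Theorem~\ref{thm:main} does not see. For H-unital algebras, Corollary~\ref{cor:unreduced} expresses this part through the cyclic complex in degrees $r<n$. We make no claim about it in degree $n$.

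Theorem~\ref{thm:banach} relies on the failure of the approximation property. It leaves open which smaller classes of non-nuclear algebras satisfy the LQT formula. We have also not treated general LF-algebras, for which the closure of the boundaries need not be computed step by step.

\section{Proof of Theorem~\ref{thm:lift}}\label{sec:proof}

We use the complexes $K_n(G)$ of Appendix~\ref{app}, which does not depend on the rest of the paper. Let $C^k=C_k(\gl_n(A))^*$. Let $X^k$ be the space of continuous $k$-linear forms on $A$, with the signed action of $\Sigma_k$. Put $M=B^*$ and $N=(B^\lambda)^*$. Then $M^k=X^k$, and $N^k$ is its space of cyclic coinvariants. The concatenation $M\otimes M\to M$ and the projection $M\to N$ are chain maps, and the latter is bijective in degree one.

\subsection{A resolution of the cochain complex}
Let $P$ be the ring of polynomials in $v_1,\dots,v_k\in\CC^n$ and $\xi_1,\dots,\xi_k\in(\CC^n)^*$, and put $c_{ij}=\xi_j(v_i)$. For $i,j\in[k]$, adjoin even variables $y_{ij}$ and odd variables $\epsilon_{ij}$, both of the same multidegree as $c_{ij}$. Let $R(k)$ be the multilinear part of the Koszul complex
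\[
P\otimes\CC[y_{ij}]\otimes\Lambda[\epsilon_{ij}],\qquad\partial\epsilon_{ij}=c_{ij}-y_{ij}.
\]
Via $y_{ij}\mapsto c_{ij}$ it resolves the multilinear part of $P$, which is $(\gl_n^*)^{\otimes k}$ under $g_i=v_i\xi_i$. Hence
\[
\cK^k_s:=(R(k)_s\otimes X^k)_{\Sigma_k},\qquad s\ge0,
\]
is a resolution of $C^k$.

Read $y_{ij}$ as ``$i$ follows $j$''. A multilinear monomial in the $y_{ij}$ then arranges $[k]$ into paths and cycles, which we call \emph{strings}. An index that does not occur counts as a path of length one. Each path leaves exactly one $v_i$ and one $\xi_j$ unused. Sorting by the number $p$ of strings, we obtain
\begin{equation}\label{eq:strings}
\cK=\bigoplus_{p\ge0}\Big(\bigoplus_{I\subset[p]}K_n(I\times I)\otimes Y_p(I)\Big)_{\Sigma_p},\qquad Y_p(I):=M^{\otimes I}\otimes N^{\otimes([p]\setminus I)}.
\end{equation}
Here $I$ is the set of paths and $I\times I$ is the complete bipartite graph.

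The differentials of $M$ and $N$ induce $d:\cK^k_s\to\cK^{k+1}_s$. In terms of \eqref{eq:strings}, $\partial$ has three parts: the differential of $K_n(I\times I)$, the closing of a path by $M\to N$, and the joining of two paths by $M\otimes M\to M$. All three commute with $d$, so $\cK$ is a double complex. The first two preserve $p$, and we denote their sum by $\partial_0$. The third lowers $p$ by one. Finally, $(\cK_0,d)$ is the dual of $\hL((\gl_n\otimes B)\oplus B^\lambda)$. Since $g_jg_i=c_{ij}v_j\xi_i$, the augmentation $\cK_0\to C^\bullet$ is the chain map $\Phi^*$.

\subsection{A fixed number of strings}
Fix $p$. A \emph{cube} is a contravariant functor $Y$ from subsets of $[p]$ to vector spaces. Let
\[
\cG(Y)=\bigoplus_{I\subset[p]}K_n(I\times I)\otimes Y(I).
\]
Its differential $\partial_0$ is the Koszul differential minus the sum over $i\in I$ of the maps $\partial/\partial\epsilon_{ii}$ tensored with $Y(I)\to Y(I\setminus\{i\})$. The functor $\cG$ is exact. We call $Y$ \emph{constant outside} $S$ if $Y(I)\to Y(I\setminus\{i\})$ is bijective whenever $i\notin S$.

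\begin{lemma}\label{lem:cube}
If $Y$ is constant outside $S$, then $H_s(\cG(Y))=0$ for all $s\ge1$ with $s\ge p+\max(|S|,1)-n$.
\end{lemma}
\begin{proof}
Filter $Y$ by $|I\cap S|$. The graded pieces are direct sums of cubes that equal $\CC$ on the sets with $I\cap S=U$, for a fixed $U\subset S$, and vanish elsewhere. Put $E=[p]\setminus S$. For such a cube, $\cG$ is the multilinear Koszul complex on the indices $U\cup E$, with additional variables $y_{ii}$ and $\partial\epsilon_{ii}=c_{ii}-y_{ii}$ for $i\in E$. Cancelling these pairs of variables leaves $K_n(|E|,|U|,|U|)$. Since $|E|+\max(2|U|,1)\le p+\max(|S|,1)$, Theorem~\ref{thm:koszul}~i) applies.
\end{proof}

From now on we shift $M$ and $N$ down by one when grading $Y_p$. Thus $Y_p^j$ consists of forms in $k=p+j$ arguments.

\begin{lemma}\label{lem:regular}
Let $j\ge1$. Both cubes $Y=Y_p^j$ and $Y=H^j(Y_p)$ satisfy $H_s(\cG(Y))=0$ for $s\ge\max(1,p+j-n)$.
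\end{lemma}
\begin{proof}
The cube $Y^j_p$ is a sum over multidegrees. Each summand is constant outside the support of its multidegree, which has at most $j$ elements. So Lemma~\ref{lem:cube} applies.

For the second cube, put $h(S)=H^j((Y_p)_S)$, with the truncations of Section~\ref{sec:tensor} applied to each $Y_p(I)$. The cube $h(S)$ is constant outside $S$. So \eqref{eq:CT} is a complex $\cC_T$ of cubes constant outside $T$, in which we place $h(S)$ in cohomological degree $|T\setminus S|$. By Lemma~\ref{lem:trunc}, $H^a(\cC_T)=0$ unless $|T|\le j+a$. For $s$ as in the statement, Lemma~\ref{lem:cube} gives $H_{s+a}(\cG(H^a(\cC_T)))=0$ for all $a\ge0$. Hence $H_s(\Tot\cG(\cC_T))=0$.

For disjoint $T,U\subset[p]$, let $\cC_{T,U}$ be the analogous complex with terms $h(S\cup U)$, $S\subset T$. If $t\notin T\cup U$, then $\cC_{T\cup\{t\},U}$ is the mapping fibre of $\cC_{T,U\cup\{t\}}\to\cC_{T,U}$. By induction on $|U|$, the long exact sequences give $H_s(\Tot\cG(\cC_{T,U}))=0$ for all $T$ and $U$. Finally, $\cC_{\emptyset,[p]}=H^j(Y_p)$.
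\end{proof}

\begin{lemma}\label{lem:reduce}
Under the hypothesis of Theorem~\ref{thm:lift}, every cocycle of total degree $r=k-s\le n$ in the direct sum total complex $\Tot\cK$ is cohomologous to a cocycle in $\cK_0$.
\end{lemma}
\begin{proof}
An element of $H^0(Y_p(I))$ is a $p$-linear form that vanishes on products in each argument from $I$. By density it is zero if $I\ne\emptyset$. So $\cG(H^0(Y_p))$ is concentrated in degree zero. Together with Lemma~\ref{lem:regular}, this shows that the bounded spectral sequence
\[
H_s(\cG(H^j(Y_p)))\Longrightarrow H^{p+j-s}(\Tot\cG(Y_p))
\]
has only terms with $s=0$ in total degree $r$. Hence every class in $H^r(\Tot\cG(Y_p))$ is represented by a $d$-cocycle with $s=0$. The same holds for $\Sigma_p$-coinvariants.

Let $x$ be a cocycle in $\Tot\cK$, and let $p$ be the largest number of strings occurring in it. Its component with $p$ strings is a cocycle of $\Tot\cG(Y_p)_{\Sigma_p}$. So after subtracting a coboundary and a cocycle in $\cK_0$, fewer than $p$ strings occur. We conclude by induction on $p$.
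\end{proof}

\subsection{Bounding the number of strings}
A cocycle in $C^r$ always lifts to the \emph{product} total complex of $\cK$. It remains to find a lift with finitely many terms. The group $\GL_n$ acts on $\cK$, and a subscript $F$ denotes the isotypic component of an irreducible representation $F$. Let $\cK_{\le q}$ be the double subcomplex with at most $q$ strings.

\begin{lemma}\label{lem:bound}
For every $F$ there is $q\ge n$ such that $H_s(\cK^k/\cK^k_{\le q},\partial)_F=0$ whenever $k-s\le n$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:koszul} ii) and iii), we can choose $q\ge n$ such that $F$ does not occur in $H_{q+1-n}(K_n(q+1))$. The quotient is zero for $k\le q$. So let $k>q$, which gives $s\ge k-n\ge1$.

Filter the quotient by the number $p$ of strings, where $q<p\le k$. The pieces are $\cG(Y_p^{k-p})_{\Sigma_p}$. For $p<k$ they have no homology in degree $s$, by Lemma~\ref{lem:regular}. For $p=k$, cancelling the $y_{ii}$ and $\epsilon_{ii}$ leaves $(K_n(k)\otimes X^k)_{\Sigma_k}$. By Theorem~\ref{thm:koszul}~i) this contributes only if $s=k-n$. By the choice of $q$, its $F$-component contributes only if moreover $k\ge q+2$. In that case the piece $p=k-1$ is present, and it suffices to show that the connecting map into its homology is injective. We may check this in $R(k)$, before tensoring with $X^k$ and taking coinvariants.

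Write $K_n(k)=K_n(G)$ with $G=\{(a,b):a\ne b\}$. For an $s$-cycle $x\in K_n(G)$ we have, in $R(k)$,
\[
\partial x=-\sum_{a\ne b}y_{ab}\,\partial x/\partial\epsilon_{ab}.
\]
The monomials whose only off-diagonal $y$-factor is $y_{ab}$ span a quotient complex of the piece $p=k-1$. Via $y_{ii}\mapsto c_{ii}$ and $\epsilon_{ii}\mapsto0$, it maps to $K_n(G-a-b)$, where the left vertex $a$ and the right vertex $b$ are deleted. So if the connecting map kills $[x]$, then $\partial x/\partial\epsilon_{ab}$ is a boundary in $K_n(G-a-b)$ for all $a\ne b$. Fix $a$. By \eqref{eq:delete}, $[x]$ then comes from $(\CC^n)^*\otimes H_s(K_n(k-1,0,1))$. This group is zero by Theorem~\ref{thm:koszul}~i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $\phi\in C^r$ be a cocycle with $r\le n$. It has finitely many isotypic components, so we may work within a single component $F$. Choose $q$ as in Lemma~\ref{lem:bound}. Since $\cK^k$ resolves $C^k$, the augmented complex $\cK^k_{\le q}\to C^k$ is exact in degree $s\ge0$ whenever $k-s\le n+1$.

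Lift $\phi$ to $x_0\in\cK_0^r$, which has at most $r\le q$ strings. The augmentation kills $dx_0$. By exactness we find, one after the other, elements $x_s\in\cK_s^{r+s}$ with at most $q$ strings and $\partial x_{s+1}=\pm dx_s$. They vanish for $s>q$, because $K_n(I\times I)$ lives in degrees at most $|I|$. With suitable signs, $\sum x_s$ is a cocycle in $\Tot\cK$ whose augmentation is $\phi$. By Lemma~\ref{lem:reduce} it is cohomologous to a cocycle $\psi\in\cK_0$. Therefore $\phi$ is cohomologous to $\psi\circ\Phi$.
\end{proof}

\appendix
\section{Koszul complexes of bipartite graphs}\label{app}

Let $V=\CC^n$ with $n\ge0$, and let $G\subset I\times J$ be a bipartite graph with left vertices $I$ and right vertices $J$. Let $P$ be the ring of polynomials in $v_i\in V$ for $i\in I$ and $\xi_j\in V^*$ for $j\in J$. The Koszul complex
\[
P\otimes\Lambda[\epsilon_{ij}:(i,j)\in G],\qquad\partial\epsilon_{ij}=c_{ij}=\xi_j(v_i),
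\]
has one grading for each vertex. We denote by $K_n(G)$ its \emph{multilinear part}, of degree one in every vertex. For a left vertex $a$, the derivatives $\partial/\partial\epsilon_{ab}$ give a short exact sequence of complexes, up to sign,
\begin{equation}\label{eq:delete}
0\to V^*\otimes K_n(G-a)_\bullet\to K_n(G)_\bullet\to\bigoplus_{(a,b)\in G}K_n(G-a-b)_{\bullet-1}\to0 .
\end{equation}

We say that $G$ has \emph{type} $(e,u,u')$ if it arises from the complete bipartite graph with $|I|=e+u$ and $|J|=e+u'$ by removing $e$ disjoint edges. The $u+u'$ vertices not on these edges are called \emph{full}. We then write $K_n(e,u,u')=K_n(G)$, and we set
\[
K_n(e)=K_n(e,0,0),\qquad w(G)=e+\max(u+u',1).
\]
An irreducible representation of $\GL(V^*)$ with trivial central character has highest weight $(\alpha_1,\alpha_2,\dots,-\beta_2,-\beta_1)$. Here $\alpha,\beta$ are partitions of the same size $m$, and their lengths satisfy $\ell(\alpha)+\ell(\beta)\le n$. We call the representation \emph{thin} if $\alpha$ or $\beta$ has at most one column.

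\begin{theorem}\label{thm:koszul}
Let $n\geq 0$.
\begin{itemize}
\item[i)] If $G$ has type $(e,u,u')$, then $H_s(K_n(G))=0$ for $s\ge\max(1,w(G)-n)$.
\item[ii)] No thin representation occurs in $H_1(K_n(n+1))$.
\item[iii)] A representation that is not thin occurs in $H_s(K_n(n+s))$ for only finitely many $s$.
\end{itemize}
\end{theorem}

\subsection{The resolutions of Sam, Snowden and Weyman}
Let $I=J=[e]$, and let $F$ be the representation given by $(\alpha,\beta)$. The ring $\CC[y_{ij}]=\operatorname{Sym}(E\otimes E')$, with $E=E'=\CC^e$, acts on $P$ by $y_{ij}\mapsto c_{ij}$. We use the following result \cite[Section 5]{SSW}, in which $\mathbf{S}$ denotes Schur functors.

\emph{The module $\operatorname{Hom}_{\GL(V)}(F,P)$ has a minimal free resolution $\CC[y_{ij}]\otimes T_\bullet$, functorial in $E$ and $E'$. The space $T_s$ is the sum of the $\mathbf{S}_{\tilde\alpha}E\otimes\mathbf{S}_{\tilde\beta}E'$ over the pairs $(\tilde\alpha,\tilde\beta)$ that reduce to $(\alpha,\beta)$ by steps of total index $s$. A step removes from each diagram the border strip of length $\ell(\tilde\alpha)+\ell(\tilde\beta)-n-1>0$ that starts at the first box of the last row, and it must leave two partitions. If the strips occupy $a$ and $b$ columns, the step has index $a+b-1$.}

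We write $\dagger$ for the transpose. Suppose one step leads from $(\tilde\alpha,\tilde\beta)$ to some pair $(\alpha,\beta)$. Its strips have length
\[
\ell(\tilde\alpha)-\alpha_a^\dagger+a-1=\ell(\tilde\beta)-\beta_b^\dagger+b-1=\ell(\tilde\alpha)+\ell(\tilde\beta)-n-1 .
\]
So this length equals $(a+b-1)+(n-\alpha_a^\dagger-\beta_b^\dagger)$, and
\begin{equation}\label{eq:columns}
\tilde\beta^\dagger=(n+a-\alpha_a^\dagger,\ \beta_1^\dagger+1,\dots,\beta_{b-1}^\dagger+1,\ \beta_{b+1}^\dagger,\dots),
\end{equation}
with a symmetric formula for $\tilde\alpha^\dagger$. Now perform the steps in reverse. The first entry of \eqref{eq:columns} must increase strictly while the diagrams grow. This forces $a$, and likewise $b$, to increase strictly. Columns beyond the $a$-th and $b$-th are unchanged. Hence a summand of $T_s$ is given by sequences $a_1<\dots<a_t$ and $b_1<\dots<b_t$, with
\begin{equation}\label{eq:size}
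s=\sum_i(a_i+b_i-1),\qquad|\tilde\alpha|=|\tilde\beta|=s+m+\sum_i\big(n-\alpha_{a_i}^\dagger-\beta_{b_i}^\dagger\big).
\end{equation}
All terms of the last sum are nonnegative.

The Koszul complex on the $y_{ij}$ with $i\ne j$ resolves $\CC[y_{11},\dots,y_{ee}]$. So the multiplicity space of $F$ in $H_\bullet(K_n(e))$ is the homology of the multilinear part of
\begin{equation}\label{eq:diag}
\CC[y_{11},\dots,y_{ee}]\otimes T_\bullet .
\end{equation}
Only summands with $|\tilde\alpha|\le e$ contribute to it.

\begin{proof}[Proof of Theorem~\ref{thm:koszul} iii)]
If $s$ is large, then some $a_i$ exceeds $\alpha_1$ or some $b_i$ exceeds $\beta_1$. By \eqref{eq:size}, $|\tilde\alpha|\ge s+n+m-\max(\ell(\alpha),\ell(\beta))$. If $F$ is not thin, this is larger than $n+s$.
\end{proof}

\begin{lemma}\label{lem:thin}
For fixed $n$, part i) of Theorem~\ref{thm:koszul} implies part ii).
\end{lemma}
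\begin{proof}
We have $K_0(1)=0$, so let $n\ge1$. By symmetry let $\alpha=(1^m)$, and put $\gamma=\beta^\dagger$.

As $e$ varies, the multilinear parts of \eqref{eq:diag} form a complex of FI-modules, that is, of functors on finite sets and injections. A new index $i$ acts by multiplication with $y_{ii}$. The summand $(\tilde\alpha,\tilde\beta)$ gives the free FI-module on the tensor product $[\tilde\alpha]\otimes[\tilde\beta]$ of Specht modules. Write $\Fr(\mu)$ for the free FI-module on $[\mu]$. By Pieri's rule it is the multiplicity-free sum of the $[\lambda]$ with $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\dots$. By a result of Olver, the submodule generated by a constituent $[\lambda]$ contains every constituent $[\nu]$ with $\nu\supset\lambda$ \cite[Propositions 1.3.3 and 1.3.5]{SS}.

If some $a_i\ge2$, then $s\ge2$, and \eqref{eq:size} gives $|\tilde\alpha|\ge n+2$. So for $e\le n+1$ and $s\ge1$, only $t=1$, $a_1=1$, $b_1=s$ contributes. Then $[\tilde\alpha]$ is the sign representation, and the size $n+s-\gamma_s$ increases strictly with $s$. By \eqref{eq:columns}, in this range our complex ends with $\Fr(\gamma^2)\to\Fr(\gamma^1)\to\Fr(\gamma)$, where
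\[
\gamma^1=(n+1-m,\gamma_2,\gamma_3,\dots),\qquad\gamma^2=(n+1-m,\gamma_1+1,\gamma_3,\dots).
\]
This has the shape of the pure resolutions of \cite{EFW}. We show that it is exact in the middle for $e=n+1$.

If $m=0$, the middle term is spanned by the relation $\det(y_{ij})$. Its image is $y_{11}\cdots y_{ee}\ne0$, and we are done. Let $m\ge1$, so that $|\gamma^1|\le n$. By i) we have $H_1(K_n(|\gamma^1|))=0$, so the map $\Fr(\gamma^1)\to\Fr(\gamma)$ is nonzero. If $|\gamma^2|\le n+1$, then i) gives $H_2(K_n(|\gamma^2|))=0$, so $\Fr(\gamma^2)\to\Fr(\gamma^1)$ is nonzero as well.

Let $[\lambda]$ be a constituent of $\Fr(\gamma^1)$ of size $n+1$. If $\lambda_2\le\gamma_1$, then $[\lambda]$ occurs in $\Fr(\gamma)$, and by Olver's result it lies in the image of $\Fr(\gamma^1)$. So our constituent is not in the kernel. If $\lambda_2>\gamma_1$, then $\lambda\supset\gamma^2$, and our constituent lies in the image of $\Fr(\gamma^2)$.
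\end{proof}

\subsection{Induction on the dimension}
We use the acyclicity lemma of Peskine and Szpiro \cite{PS} in the following form. Let $0\to F_t\to\dots\to F_0$ be a complex of finitely generated graded free modules over a polynomial ring in $n\ge t$ variables. If its homology in positive degrees has finite length, then that homology is zero.

\begin{proof}[Proof of Theorem~\ref{thm:koszul} i) and ii)]
By Lemma~\ref{lem:thin} it suffices to prove i), assuming both parts for $n-1$ if $n\ge1$. For $n=0$, the complex is zero unless $u=u'$. It is then concentrated in degree $e+u<w(G)$.

Let $n\ge1$, and put $w=w(G)$ and $s_0=\max(1,w-n)$. By symmetry assume $u\ge u'$. We may assume that $G$ has a vertex. Choose a left vertex $a$, and take it to be full if $u>0$. Let $\tilde K$ be the part of the Koszul complex that is multilinear in all vertices except $a$. It is a complex of finitely generated graded free $\CC[v_a]$-modules, and its part of degree one in $a$ is $K_n(G)$. It lives in homological degrees at most $|J|$, and $|J|\le w-1\le s_0+n-1$. The acyclicity lemma therefore gives, for every $s\ge s_0$:
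\begin{itemize}
\item[($*$)] If the fibres $\tilde K_v$ at all $v\ne0$ are exact in degrees $\ge s$, then so is $\tilde K$.
\end{itemize}

Fix $v\ne0$, and write $V=\CC v\oplus\bar V$ and $v_i=t_iv+\bar v_i$. In $\tilde K_v$, the element $\partial\epsilon_{aj}=\xi_j(v)$ is a coordinate of $\xi_j$. Up to quasi-isomorphism, we may thus drop the $\epsilon_{aj}$ and restrict $\xi_j$ to $v^\perp=\bar V^*$ for all neighbours $j$ of $a$.

\emph{Case 1: $u=u'=0$.} Let $b$ be the right vertex not adjacent to $a$. The $t_i$ enter the differential only through the terms $t_i\xi_b(v)$ of the $c_{ib}$. Filter by the degree in the $t_i$. The graded pieces are sums of complexes $K_{n-1}(G-a-D)$ with $D\subset(I\setminus\{a\})\cup\{b\}$. Here $D$ records the factors $t_i$ and $\xi_b(v)$. If $b\notin D$, then $b$ is full and the entries of the type sum to $e$. If $b\in D$, they sum to $e-1$. Either way $w(G-a-D)\le e=w-1$. By induction $\tilde K_v$ is exact in degrees $\ge s_0$, and ($*$) applies.

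\emph{Case 2: $u\ge1$ and $u+u'\ge2$.} Whenever $a$ is full, the $t_i$ do not enter the differential, and
\begin{equation}\label{eq:fibre}
\tilde K_v\simeq\bigoplus_{D\subset I\setminus\{a\}}K_{n-1}(G-a-D).
\end{equation}
The entries of the type of $G-a-D$ sum to at most $w-1$. So $w(G-a-D)\le w-1$ unless the type is $(w-1,0,0)$. That happens only if $G$ has type $(e,1,0)$ and $D=\emptyset$. In the present case, we thus conclude by induction and ($*$).

\emph{Case 3: type $(e,1,0)$ with $e\le n$.} Now $s_0=1$. The summands of \eqref{eq:fibre} with $D\ne\emptyset$ are exact in positive degrees. The remaining one is $K_{n-1}(e)$, which is exact in degrees $\ge\max(1,e+2-n)$. If $e<n$, we are done by ($*$).

Let $e=n$. By ($*$), $\tilde K$ is exact in degrees $\ge2$. So the cokernel of $\tilde K_2\to\tilde K_1$ has projective dimension at most $n-1$, and it has no nonzero submodule of finite length. The same then holds for its submodule $H_1(\tilde K)$. On $V\setminus\{0\}$ the differentials have constant rank by equivariance. Hence $H_1(\tilde K)$ embeds into the sections of a homogeneous vector bundle with fibre $H_1(\tilde K_v)=H_1(K_{n-1}(n))$. For $n=1$ this fibre is zero, so let $n\ge2$.

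Suppose that $H_1(K_n(G))$ contains an irreducible representation $F$ of $\GL(V^*)$, of highest weight $(f_1,\dots,f_n)$. Then $\sum f_i=|I|-|J|=1$. Evaluation at $v$ is a nonzero map $F\to H_1(\tilde K_v)$, equivariant for the stabilizer of $v$. The centre of $\GL(\bar V)$ acts trivially on the target, and hence so does the unipotent radical of the stabilizer. The coinvariants of $F$ under this radical form the irreducible representation of $\GL(\bar V^*)$ of highest weight $(f_2,\dots,f_n)$. So this representation occurs in $H_1(K_{n-1}(n))$. It follows that $f_2+\dots+f_n=0$, whence $f_2\le f_1=1$. The representation is therefore thin, which contradicts ii) for $n-1$.

\emph{Case 4: type $(e,1,0)$ with $e>n$.} For $s\ge s_0=e+1-n\ge2$, the sequence \eqref{eq:delete} gives an exact sequence
\[
V^*\otimes H_s(K_n(e))\to H_s(K_n(e,1,0))\to H_{s-1}(K_n(e-1,1,0))^{\oplus e}.
\]
The left term vanishes by Case 1. The right term vanishes by induction on $e$, starting from Case 3.
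\end{proof}

\begin{thebibliography}{99}
\bibitem{LQ} J.-L. Loday and D. Quillen. Cyclic homology and the Lie algebra homology of matrices. \emph{Comment. Math. Helv.} 59 (1984), 565--591.
\bibitem{Tsy} B. L. Tsygan. The homology of matrix Lie algebras over rings and the Hochschild homology. \emph{Russian Math. Surveys} 38(2) (1983), 198--199.
\bibitem{Han} P. Hanlon. On the complete $\GL(n,\mathbf{C})$-decomposition of the stable cohomology of $\mathrm{gl}_n(A)$. \emph{Trans. Amer. Math. Soc.} 308 (1988), 209--225.
\bibitem{Cor} G. Cortiñas. Cyclic homology of H-unital (pro-)algebras, Lie algebra homology of matrices, and a paper of Hanlon's. arXiv:math/0504148.
\bibitem{Wod} M. Wodzicki. Excision in cyclic homology and in rational algebraic K-theory. \emph{Ann. of Math.} 129 (1989), 591--639.
\bibitem{Mia} L. Miaskiwskyi. Continuous cohomology of gauge algebras and bornological Loday-Quillen-Tsygan theorems. arXiv:2206.08879.
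\bibitem{Con} A. Connes. Non-commutative differential geometry. \emph{Publ. Math. IHÉS} 62 (1985), 41--144.
\bibitem{GLW} F. Gourdeau, Z. A. Lykova and M. C. White. A Künneth formula in topological homology and its applications to the simplicial cohomology of $\ell^1(\mathbb{Z}_+^k)$. \emph{Studia Math.} 166 (2005), 29--54.
\bibitem{Cas} A. Cassa. Formule di Künneth per la coomologia a valori in un fascio. \emph{Ann. Scuola Norm. Sup. Pisa} 27 (1973), 905--931.
\bibitem{Kop} Ya. A. Kopylov. On the Künneth formula for the reduced cohomology of the tensor product of complexes of Hilbert spaces. \emph{Siberian Math. J.} 40 (1999), 901--906.
\bibitem{SSW} S. V Sam, A. Snowden and J. Weyman. Homology of Littlewood complexes. \emph{Selecta Math. (N.S.)} 19 (2013), 655--698.
\bibitem{Tre} F. Trèves. \emph{Topological Vector Spaces, Distributions and Kernels}. Academic Press, 1967.
\bibitem{MV} R. Meise and D. Vogt. \emph{Introduction to Functional Analysis}. Oxford University Press, 1997.
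\bibitem{Lod} J.-L. Loday. \emph{Cyclic Homology}. Second edition, Springer, 1998.
\bibitem{Ros} J. Rosenberg. Amenability of crossed products of $C^*$-algebras. \emph{Comm. Math. Phys.} 57 (1977), 187--191.
\bibitem{JKR} B. E. Johnson, R. V. Kadison and J. R. Ringrose. Cohomology of operator algebras III. Reduction to normal cohomology. \emph{Bull. Soc. Math. France} 100 (1972), 73--96.
\bibitem{Lyk} Z. A. Lykova. Relative cohomology of Banach algebras. \emph{J. Operator Theory} 41 (1999), 23--53.
\bibitem{Enf} P. Enflo. A counterexample to the approximation problem in Banach spaces. \emph{Acta Math.} 130 (1973), 309--317.
\bibitem{Rya} R. A. Ryan. \emph{Introduction to Tensor Products of Banach Spaces}. Springer, 2002.
\bibitem{SS} S. V Sam and A. Snowden. GL-equivariant modules over polynomial rings in infinitely many variables. \emph{Trans. Amer. Math. Soc.} 368 (2016), 1097--1158.
\bibitem{EFW} D. Eisenbud, G. Fløystad and J. Weyman. The existence of equivariant pure free resolutions. \emph{Ann. Inst. Fourier} 61 (2011), 905--926.
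\bibitem{PS} C. Peskine and L. Szpiro. Dimension projective finie et cohomologie locale. \emph{Publ. Math. IHÉS} 42 (1973), 47--119.
\end{thebibliography}
\end{document}
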